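\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Pic}{Pic}
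\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nr}{N}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Simple knots of bounded height in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simple knots of dimension $4a+1\geq 5$ are classified by Seifert matrices up to $S$-equivalence, and only finitely many of them share a given squarefree Alexander polynomial. Miller asked how many there are when this polynomial has degree $2g$ and bounded height. We show for every $g$ that the number of such knots of height at most $X$ has order $X^{g^2+g/2}/\log X$, and that for almost all of them every root of the Alexander polynomial lies on the unit circle. In genus one this is the order predicted by Miller, where the best known upper bound was $o(X^{3/2})$.
\end{abstract}

\maketitle

\section{Introduction}

A square matrix $V$ with integer entries is a \textbf{Seifert matrix} if $\det(V-V^T)=1$. Its size is then an even number $2g$, and we put
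\begin{align*}
\Delta_V(t)=\det(tV-V^T).
\end{align*}
The relation of \textbf{$S$-equivalence} is generated by the congruences $V\mapsto P^TVP$, with $P$ unimodular, and by the enlargements
\begin{align*}
V\mapsto\begin{pmatrix}V&0&0\\ \xi^T&0&0\\0&1&0\end{pmatrix},\qquad
V\mapsto\begin{pmatrix}V&\xi&0\\0&0&1\\0&0&0\end{pmatrix},
\end{align*}
with $\xi$ an integer vector.

A knotted $(4a+1)$-sphere in $S^{4a+3}$ is called simple if its complement has the homotopy groups of a circle up to degree $2a$. For each $a\geq1$, Levine \cite{Levine} showed that simple knots correspond bijectively to $S$-equivalence classes of Seifert matrices. The knots of genus $g\geq 1$ correspond to the classes containing a nonsingular matrix $V$ of size $2g$. For such $V$ the polynomial $\Delta_V$ has degree $2g$ and depends only on the class; it is the Alexander polynomial of the knot.

There are unique integers $a_1,\ldots,a_g$ with
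\begin{align}\label{eq:conway}
t^{-g}\Delta_V(t)=1+\sum_{i=1}^g a_i\,(t-2+t^{-1})^i,
\end{align}
namely the coefficients of the Conway polynomial. Note that $a_g=\det V$ is the leading coefficient of $\Delta_V$. We define the \textbf{height} of $\Delta_V$ as $\max_i|a_i|^{1/i}$. Let $\cK_g(X)$ be the set of $S$-equivalence classes of nonsingular Seifert matrices of size $2g$ whose Alexander polynomial is squarefree and of height at most $X$. This set is finite by a theorem of Bayer and Michel \cite{BayerMichel}, and Miller \cite[\S1.1]{Miller} asked how its size grows for a given $g$.

In genus one the Alexander polynomials are $mt^2+(1-2m)t+m$ with $m\neq0$, and the height is $|m|$. Here $|\cK_1(X)|$ is the total number, for $0<|m|\leq X$, of $\SL_2(\Z[\frac1m])$-classes of binary quadratic forms over $\Z[\frac1m]$ of discriminant $1-4m$. Arguing from the Cohen--Lenstra heuristics, Miller predicted that this number has order $X^{3/2}/\log X$. Miller and Xiao \cite{MillerXiao} later proposed the constant.

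\begin{conjecture}[Miller, Miller--Xiao]\label{conj}
As $X\to\infty$ we have
\begin{align*}
|\cK_1(X)|\sim\frac{4\pi}{9}\prod_{\ell\ \mathrm{prime}}\Big(1-\frac1{\ell(\ell-1)}\Big)\cdot\frac{X^{3/2}}{\log X}.
\end{align*}
\end{conjecture}

We establish the predicted order of magnitude, and we find the order of magnitude in all higher genera as well.

\begin{theorem}[Number of simple knots]\label{thm:main}
Let $g\geq1$. For all sufficiently large $X$,
\begin{align*}
|\cK_g(X)|\asymp\frac{X^{g^2+g/2}}{\log X},
\end{align*}
with implied constants depending only on $g$. The lower bound already holds for the classes whose Alexander polynomial is irreducible and has a prime as leading coefficient.
\end{theorem}

The earlier counting results concern genus one. Miller \cite{Miller} proved that $|\cK_1(X)|=o(X^{3/2})$, without a rate. She also showed that the prime values of $m$ contribute $\ll X^{3/2}/\log X$ and $\gg_\varepsilon X^{3/2-\varepsilon}$ classes. Miller and Xiao \cite{MillerXiao} then proved that the contribution of the positive primes is asymptotic to the right-hand side in Conjecture~\ref{conj}. This is the lower bound in Theorem~\ref{thm:main} for $g=1$, and we quote it. For general $g$, the interpretation of Seifert matrices as integral orbits for the adjoint representation of $\Sp_{2g}$ is developed in Miller's thesis \cite{MillerThesis}, and bounds for the number of $\Sp_{2g}(\Z)$-orbits are announced in \cite{Miller}. We know of no earlier determination of the order of $|\cK_g(X)|$ for any $g$.

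The proof also describes a typical element of $\cK_g(X)$.

\begin{theorem}[Typical knots]\label{thm:typical}
Let $g\geq1$ and let $X$ be sufficiently large.
\begin{enumerate}
\item[(i)] The proportion of classes in $\cK_g(X)$ whose Alexander polynomial has a root off the unit circle is $O_g(1/\log X)$.
\item[(ii)] Uniformly for $0<\varepsilon\leq\frac12$, the proportion of classes in $\cK_g(X)$ whose leading coefficient has a prime factor at most $X^\varepsilon$ is $O_g(\varepsilon\log\frac1\varepsilon)$.
\end{enumerate}
\end{theorem}

The number of congruence classes of Seifert matrices of height at most $X$ is $O(X^{g^2+g/2})$. We save a logarithm because every prime $p$ dividing $\det V$ gives a split direction in the $p$-adic points of the torus stabilizing $V$, and moving in this direction preserves the $S$-equivalence class. In genus one this mechanism is due to Miller \cite{Miller}, who expresses it through the class group. Outside a negligible set we show that the first $\gg\log X/\log p$ steps lead to different points of an arithmetic quotient. Using the two smallest primes dividing $\det V$ at the same time, and a sieve, gives the sharp upper bound. Volumes in the quotient are estimated by Bhargava's method of averaging over a fundamental domain and cutting off the cusp \cite{Bhargava,BhargavaShankar}. The lower bound for $g\geq2$ comes from relative class numbers of CM orders, an approach suggested in \cite{Miller}, and from Stark's results on exceptional zeros \cite{Stark}.

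\begin{remark}
Theorem~\ref{thm:main} does not give an asymptotic formula, and the constant in Conjecture~\ref{conj} remains unproved. Section~\ref{sec:comments} explains what is missing.
\end{remark}

\begin{remark}[The height]
The question in \cite{Miller} leaves the notion of size open for $g\geq2$. We use the usual weighted height of invariant theory, as $a_i$ has degree $2i$ in the entries of $V$. For $g=1$ it is the height used in \cite{Miller,MillerXiao}.
\end{remark}

\begin{remark}[Classical knots]
Every Seifert matrix comes from a knot in $S^3$, and its $S$-equivalence class carries the same information as the Alexander module with its Blanchfield pairing (see \cite{Trotter,Miller}). Our theorems therefore also count the values that this invariant takes on classical knots.
\end{remark}

\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:lattices} translates $S$-equivalence into a statement about lattices and describes the moves attached to a prime dividing the determinant.
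\item Section~\ref{sec:formulation} introduces the arithmetic quotient and states the volume estimates (Theorem~\ref{thm:volume}).
\item Section~\ref{sec:upper} derives all upper bounds from these estimates, and Section~\ref{sec:volume} proves the estimates.
\item Section~\ref{sec:lower} contains the lower bound and completes the proofs of both theorems.
\item Section~\ref{sec:comments} returns to Conjecture~\ref{conj}.
\item Appendix~\ref{sec:appendix} disposes of the matrices with an invariant isotropic subspace.
\end{itemize}

Throughout, $g$ is fixed and implied constants may depend on it. The letters $p,q,\ell$ denote primes, and $\norm{\cdot}$ is the Euclidean operator norm. We assume that $X$ is large and write
\begin{align*}
Y=X^{1/2},\qquad n=2g^2+g=\dim\Sp_{2g},
\end{align*}
so that $X^{g^2+g/2}=Y^n$.

\section{Seifert matrices and lattices}\label{sec:lattices}

\subsection{The adjoint representation}
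Let $J$ be the antidiagonal matrix of size $2g$ with entry $1$ in the first $g$ rows and $-1$ in the last $g$ rows. We put $\langle x,y\rangle=x^TJy$ and write $x^*=J^{-1}x^TJ$ for the adjoint of a matrix $x$. The group $\Sp_{2g}$ is taken with respect to this form, and
\begin{align*}
G=\Sp_{2g}(\R),\qquad\Gamma=\Sp_{2g}(\Z),\qquad\fg=\{A\in\Mat_{2g}(\R):A^*=-A\}.
\end{align*}
Every Seifert matrix of size $2g$ is congruent to one with $V-V^T=J$. The map $V\mapsto s=J^{-1}V$ identifies the latter with the elements of
\begin{align*}
\cV=\{s\in\Mat_{2g}(\Z):s+s^*=1\}\subseteq\tfrac12+\fg .
\end{align*}
Congruence classes become $\Gamma$-conjugacy classes, and $\det s=\det V$. We identify $\cV$ with $\Z^n$ through the entries $V_{ij}$ with $i\leq j$.

The characteristic polynomial of $s$ is $f(x)=\det(xJ-V)=x^{2g}\Delta_V\big(\frac{x-1}{x}\big)$. By \eqref{eq:conway},
\begin{align}\label{eq:f}
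f(x)=F(x^2-x),\qquad\text{where}\quad F(w)=w^g+a_1w^{g-1}+\cdots+a_g.
\end{align}
In particular $f(0)=f(1)=\det s$. Suppose that $\det s\neq0$. Then $\Delta_V$ is squarefree, or irreducible, if and only if $f$ is. Roots of $\Delta_V$ on the unit circle correspond to eigenvalues of $s$ with real part $\frac12$. If the height is at most $X$, the roots of $F$ have modulus at most $2X$, so the eigenvalues of $s$ have modulus at most $3Y$. Hence every class in $\cK_g(X)$ is represented in
\begin{align*}
\cV_Y=\{s\in\cV: s\text{ has $2g$ distinct eigenvalues, all of modulus at most }3Y\}.
\end{align*}

We call $s$ \textbf{anisotropic} if it preserves no non-zero totally isotropic subspace of $\Q^{2g}$, and write $\cV_Y^{\an}$ for the set of anisotropic elements of $\cV_Y$. The other elements are negligible, as we show in Appendix~\ref{sec:appendix}.

\begin{proposition}[Isotropic matrices]\label{prop:isotropic}
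The set $\cV_Y\setminus\cV_Y^{\an}$ consists of $O(Y^{n-1})$ orbits of $\Gamma$.
\end{proposition}

\subsection{Trotter's criterion}
For a nonsingular $s\in\cV$ let
\begin{align*}
M(s)=\Z[s,s^{-1},(1-s)^{-1}]\,\Z^{2g}\subseteq\Q^{2g}.
\end{align*}
This is the Alexander module, and $\langle\cdot,\cdot\rangle$ is, up to sign, what Trotter calls its scalar form. For nonsingular matrices his main theorem reads as follows.

\begin{theorem}[Trotter \cite{Trotter}]\label{thm:trotter}
Two nonsingular elements $s,s'\in\cV$ are $S$-equivalent if and only if there is $\gamma\in\Sp_{2g}(\Q)$ with $\gamma s\gamma^{-1}=s'$ and $\gamma M(s)=M(s')$.
\end{theorem}

We describe $M(s)$ at a prime $p$. The ring $\Z_p[s]$ is a finite product of local rings. Let $e_0$ be the idempotent of the factors in which $s$ is not a unit, let $e_1$ be the idempotent of those in which $1-s$ is not a unit, and let $e'=1-e_0-e_1$. Since $s^*=1-s$, we have $e_0^*=e_1$. Write
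\begin{align*}
\Z_p^{2g}=E_0\oplus E'\oplus E_1
\end{align*}
for the corresponding decomposition. The summands $E_0$ and $E_1$ are totally isotropic, dual to each other and orthogonal to $E'$. They are non-zero exactly when $p\mid\det s$. A power of $s$ maps $E_0$ into $pE_0$, and a power of $1-s$ maps $E_1$ into $pE_1$. Both $s$ and $1-s$ are invertible on $E'$. Therefore
\begin{align}\label{eq:localM}
M(s)\otimes\Z_p=\Q_pE_0\oplus E'\oplus\Q_pE_1 .
\end{align}

\subsection{Moves at primes dividing the determinant}
Let $s\in\cV$ be nonsingular. For $p\mid\det s$ put
\begin{align*}
\tau_p=p\,e_0+e'+p^{-1}e_1\in\Q_p[s].
\end{align*}
Then $\tau_p^*\tau_p=1$, so $\tau_p\in\Sp_{2g}(\Q_p)$. For $k\in\Z$ the matrix $p^{|k|}\tau_p^k$ is integral, and $\tau_p^k\Z_p^{2g}\neq\Z_p^{2g}$ unless $k=0$.

Let $P$ be a set of primes dividing $\det s$ and let $k\in\Z^P$. We denote by $L_k\subseteq\Q^{2g}$ the lattice whose completion is $\tau_p^{k_p}\Z_p^{2g}$ at $p\in P$ and $\Z_\ell^{2g}$ at all other primes $\ell$. It is self-dual, so we may choose $\gamma_k\in\Sp_{2g}(\Q)$ with $\gamma_k\Z^{2g}=L_k$.

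\begin{lemma}[Moves]\label{lem:moves}
The matrix $s_k=\gamma_k^{-1}s\gamma_k$ lies in $\cV$ and is $S$-equivalent to $s$.
\end{lemma}

\begin{proof}
The lattice $L_k$ is stable under $s$, because $\tau_p$ commutes with $s$. Thus $s_k$ is integral, and $s_k+s_k^*=1$. By \eqref{eq:localM}, the $\Z[s,s^{-1},(1-s)^{-1}]$-module generated by $L_k$ has the same completions as $M(s)$. This means that $\gamma_kM(s_k)=M(s)$, and Theorem~\ref{thm:trotter} applies.
\end{proof}

When the determinant is prime, the moves give nothing new. This fact is due to Trotter \cite{Trotter}; we include the short proof.

\begin{lemma}[Prime determinant]\label{lem:prime}
If $s,s'\in\cV$ are $S$-equivalent and $\det s=\det s'=p$ is prime, then they are conjugate under $\Gamma$.
\end{lemma}

\begin{proof}
Take $\gamma$ as in Theorem~\ref{thm:trotter}. The lattice $L=\gamma^{-1}\Z^{2g}$ is self-dual, stable under $s$, and generates $M(s)$. At a prime $\ell\neq p$ both $s$ and $1-s$ are invertible, so $L_\ell=\Z_\ell^{2g}$. At $p$ we have $e'L_p=E'$ by \eqref{eq:localM}.

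The determinant of $s$ on $E_0$ has valuation one, so its characteristic polynomial on $E_0$ is an Eisenstein polynomial. Hence $E_0$ is free of rank one over a discrete valuation ring with uniformizer $s$, and $e_0L_p=s^kE_0$ for some $k\in\Z$.

The matrix $v=s(1-s)^{-1}$ lies in $\Sp_{2g}(\Q)$, and in $\GL_{2g}(\Z_\ell)$ for $\ell\neq p$. The lattices $L_p$ and $v^k\Z_p^{2g}$ have the same components under $e_0$ and $e'$. Both are self-dual, so they are equal. Thus $L=v^k\Z^{2g}$, and $\gamma v^k\in\Gamma$ conjugates $s$ to $s'$.
\end{proof}

\section{The volume formulation of the upper bound}\label{sec:formulation}

\subsection{Real representatives}
The Lie algebra $\fg$ has finitely many $G$-conjugacy classes of Cartan subalgebras. We fix representatives $\fc_1,\ldots,\fc_r$.

\begin{lemma}\label{lem:real}
There is a constant $R\geq 1$ with the following property. For every $s\in\cV_Y$ there are $h\in G$ and an index $j$ with
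\begin{align}\label{eq:base}
h^{-1}sh\in\tfrac12+\fc_j\qquad\text{and}\qquad\norm{h^{-1}sh}\leq\tfrac14RY .
\end{align}
\end{lemma}

\begin{proof}
The element $s-\frac12$ is semisimple, so it is conjugate into some $\fc_j$. The elements of $\fc_j$ are simultaneously diagonalizable over the complex numbers. The spectral radius is therefore a norm on $\fc_j$, and is equivalent to $\norm{\cdot}$ there.
\end{proof}

\subsection{The quotient}
The group $\Gamma$ acts freely on $\cV\times G$ by $\gamma(s,h)=(\gamma s\gamma^{-1},\gamma h)$. Let $\mu$ be the measure on the quotient induced by the counting measure and a fixed Haar measure on $G$. We work with the set
\begin{align*}
\cX_Y=\big\{\Gamma(s,h):s\in\cV_Y^{\an},\ \norm{h^{-1}sh}\leq RY\big\}.
\end{align*}
For an $S$-equivalence class $\mathcal{C}$, let $\cX_Y(\mathcal{C})$ be the part of $\cX_Y$ on which $s\in\mathcal{C}$.

Given $Z\geq1$, we call a pair $(s,h)$ \textbf{$Z$-special} if there are $c\in\Sp_{2g}(\Q)\setminus\{\pm1\}$ and an integer $1\leq d\leq Z$ such that
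\begin{align*}
cs=sc,\qquad dc\in\Mat_{2g}(\Z),\qquad\norm{h^{-1}ch}\leq Z.
\end{align*}
This property depends only on the point $\Gamma(s,h)$.

\subsection{The weight and the volume estimates}
We set
\begin{align*}
\eta=\frac1{100g^2},\qquad z=Y^\eta,\qquad\kappa=\frac\eta g .
\end{align*}
For an integer $m\neq0$, let $P(m)$ consist of the two smallest primes $p\leq z$ dividing $m$, or of all such primes if there are fewer than two. Define
\begin{align*}
\psi(m)=\prod_{p\in P(m)}\frac{\log p}{\log z}\in(0,1],
\end{align*}
and put $\psi(0)=0$. We regard $\psi(\det s)$ as a function on $\cX_Y$, also denoted by $\psi$.

\begin{theorem}[Volume estimates]\label{thm:volume}
The following bounds hold.
\begin{enumerate}
\item[(a)] $\mu(\cX_Y)\ll Y^n$.
\item[(b)] The $z$-special points of $\cX_Y$ have measure $\ll Y^{n-\kappa}$.
\item[(c)] $\int_{\cX_Y}\psi\,d\mu\ll Y^n/\log Y$.
\item[(d)] Let $2\leq y\leq z$ and $\theta=\log y/\log z$. The integral of $\psi$ over the part of $\cX_Y$ on which $\det s$ has a prime factor at most $y$ is
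\begin{align*}
\ll\theta\Big(1+\log\frac1\theta\Big)\frac{Y^n}{\log Y}.
\end{align*}
\end{enumerate}
\end{theorem}

\section{Proof of the upper bounds from the volume estimates}\label{sec:upper}

We bound from below the volume occupied by a single class. Let
\begin{align*}
\Omega=\{\omega\in G:\norm{\omega}\leq2,\ \norm{\omega^{-1}}\leq2\},
\end{align*}
a compact neighbourhood of the identity.

\begin{lemma}[Volume of one orbit]\label{lem:orbit}
Let $s\in\cV_Y^{\an}$ and let $h$ satisfy \eqref{eq:base}. Then $\{\Gamma(s,h\omega):\omega\in\Omega\}$ is a subset of $\cX_Y$ of measure $\gg1$.
\end{lemma}

\begin{proof}
The inclusion follows from \eqref{eq:base}. It remains to bound the fibres of the map $\omega\mapsto\Gamma(s,h\omega)$. If $\omega$ and $\omega'$ have the same image, then $\gamma=h\omega'\omega^{-1}h^{-1}$ lies in $\Gamma$ and commutes with $s$. The eigenvalues of $\gamma$ have modulus at most $4$, so its characteristic polynomial belongs to a fixed finite set. As $s$ has distinct eigenvalues, $\gamma$ lies in $\Q[s]$, which is a product of at most $2g$ fields. A monic polynomial of degree $2g$ has at most $(2g)^{2g}$ roots in this algebra. Hence there are $O(1)$ possibilities for $\gamma$.
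\end{proof}

\begin{proposition}[Volume of one class]\label{prop:class}
Let $s\in\cV_Y^{\an}$ be nonsingular, with $S$-equivalence class $\mathcal{C}$, and let $h$ satisfy \eqref{eq:base}. Suppose that $(s,h)$ is not $\frac z4$-special. Then
\begin{align*}
\mu(\cX_Y(\mathcal{C}))\gg\frac1{\psi(\det s)}.
\end{align*}
If $s$ has an eigenvalue with real part different from $\frac12$, then
\begin{align*}
\mu(\cX_Y(\mathcal{C}))\gg\frac{\log Y}{\psi(\det s)}.
\end{align*}
\end{proposition}

\begin{proof}
Let $P=P(\det s)$, and let $I$ be the set of $k\in\Z^P$ with $k_p\geq0$ and $p^{k_p}\leq z^{1/4}$ for all $p\in P$. Then
\begin{align*}
|I|\geq\prod_{p\in P}\frac{\log z}{4\log p}\geq\frac1{16\,\psi(\det s)} .
\end{align*}

Next we choose a finite set $B\subseteq G$ of elements commuting with $h^{-1}sh$. If all eigenvalues of $s$ have real part $\frac12$, we take $B=\{1\}$. Otherwise the Cartan subalgebra $\fc_j$ in \eqref{eq:base} contains a non-zero element with real eigenvalues, for instance the hyperbolic part of $h^{-1}sh-\frac12$. For each $\fc_j$ with this property we fix, once and for all, such an element $H_j$ of spectral radius $2$. We then take
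\begin{align*}
B=\Big\{\exp(iH_j):i\in\Z,\ 0\leq i\leq\frac{\log z}{4\norm{H_j}}\Big\},
\end{align*}
so that $|B|\gg\log Y$. In both cases $\norm{b^{\pm1}}\leq z^{1/4}$ for $b\in B$, and $\norm{b'^{-1}b}\geq e^2>4$ for distinct $b,b'\in B$.

With the notation of Lemma~\ref{lem:moves}, consider the map
\begin{align}\label{eq:map}
I\times B\times\Omega\ni(k,b,\omega)\longmapsto\Gamma\big(s_k,\ \gamma_k^{-1}hb\omega\big).
\end{align}
The matrix $s_k$ lies in $\mathcal{C}\cap\cV_Y^{\an}$. Conjugating it by the inverse of $\gamma_k^{-1}hb\omega$ gives $\omega^{-1}h^{-1}sh\omega$, which has norm at most $RY$. So \eqref{eq:map} takes values in $\cX_Y(\mathcal{C})$. It preserves measure locally, and it suffices to show that it is at most two-to-one.

Suppose that $(k,b,\omega)$ and $(k',b',\omega')$ have the same image. Then some $\gamma\in\Gamma$ satisfies
\begin{align*}
\gamma s_k\gamma^{-1}=s_{k'},\qquad\gamma\gamma_k^{-1}hb\omega=\gamma_{k'}^{-1}hb'\omega'.
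\end{align*}
The element $c=\gamma_{k'}\gamma\gamma_k^{-1}\in\Sp_{2g}(\Q)$ commutes with $s$, and
\begin{align}\label{eq:c}
cL_k=L_{k'},\qquad h^{-1}ch=b'\omega'\omega^{-1}b^{-1}.
\end{align}
The second equation gives $\norm{h^{-1}ch}\leq4z^{1/2}\leq z/4$. Since $\tau_p$ is a polynomial in $s$, it commutes with $c$. The first equation therefore gives
\begin{align*}
c\,\Z_p^{2g}=\tau_p^{k'_p-k_p}\Z_p^{2g}\quad(p\in P),\qquad c\,\Z_\ell^{2g}=\Z_\ell^{2g}\quad(\ell\notin P).
\end{align*}
Hence $dc$ is integral for $d=\prod_{p\in P}p^{|k'_p-k_p|}\leq z^{1/2}\leq z/4$. As $(s,h)$ is not $\frac z4$-special, $c=\pm1$. Now \eqref{eq:c} shows that $k=k'$ and $b'^{-1}b=\pm\omega'\omega^{-1}$. The right-hand side has norm at most $4$, so $b=b'$ and $\omega'=\pm\omega$.
\end{proof}

\begin{proposition}[Upper bounds]\label{prop:upper}
We have $|\cK_g(X)|\ll Y^n/\log Y$. Moreover:
\begin{enumerate}
\item[(i)] the number of classes in $\cK_g(X)$ whose Alexander polynomial has a root off the unit circle is $\ll Y^n/(\log Y)^2$;
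\item[(ii)] for $0<\varepsilon\leq\frac12$, the number of classes in $\cK_g(X)$ whose leading coefficient has a prime factor at most $X^\varepsilon$ is $\ll\varepsilon\log(1/\varepsilon)\,Y^n/\log Y$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof assuming Theorem~\ref{thm:volume}]
For each class $\mathcal{C}\in\cK_g(X)$ choose a representative $s\in\cV_Y$ and an element $h$ satisfying \eqref{eq:base}. By Proposition~\ref{prop:isotropic}, the representative is anisotropic for all but $O(Y^{n-1})$ classes, and we discard the others. The sets $\cX_Y(\mathcal{C})$ are pairwise disjoint.

If $(s,h)$ is $\frac z4$-special, then $(s,h\omega)$ is $z$-special for every $\omega\in\Omega$. By Lemma~\ref{lem:orbit}, the $z$-special points of $\cX_Y(\mathcal{C})$ then have measure $\gg1$. By Theorem~\ref{thm:volume}(b) there are $O(Y^{n-\kappa})$ such classes, and we discard them too.

The function $\psi$ is constant on $\cX_Y(\mathcal{C})$. For each remaining class, Proposition~\ref{prop:class} thus gives
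\begin{align*}
1\ll\int_{\cX_Y(\mathcal{C})}\psi\,d\mu .
\end{align*}
Summing over $\mathcal{C}$ and applying Theorem~\ref{thm:volume}(c) proves the first claim. For the classes in (i) the left-hand side may be replaced by $\log Y$, which proves (i).

In (ii) there is nothing to prove if $X^\varepsilon<2$. If $X^\varepsilon>z$, then $\varepsilon\gg1$ and the first claim suffices. Otherwise we apply Theorem~\ref{thm:volume}(d) with $y=X^\varepsilon$ and $\theta=2\varepsilon/\eta$. The discarded classes are absorbed in the bound because $\varepsilon\gg1/\log Y$.
\end{proof}

\section{Proof of Theorem \ref{thm:volume}}\label{sec:volume}

\subsection{The cusp}
With our choice of $J$, the upper triangular matrices in $G$ form a Borel subgroup. Its simple roots on
\begin{align*}
a=\operatorname{diag}(t_1,\ldots,t_g,t_g^{-1},\ldots,t_1^{-1}),\qquad t_i>0,
\end{align*}
are $\alpha_i(a)=t_i/t_{i+1}$ for $i<g$ and $\alpha_g(a)=t_g^2$. Below, $\beta$ runs over the $g^2$ positive roots.

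By reduction theory \cite{Borel} we have $G=\Gamma\fS$ for a Siegel set $\fS$. It consists of the products $h=uak_\infty$, where $u$ lies in a fixed compact set of upper triangular unipotent matrices, $k_\infty\in G$ is orthogonal, and $\alpha_i(a)\geq c_0$ for all $i$, with a constant $c_0>0$. In these coordinates the Haar measure is proportional to
\begin{align*}
\prod_\beta\beta(a)^{-1}\,du\,\prod_{i=1}^g\frac{d\alpha_i}{\alpha_i}\,dk_\infty ,
\end{align*}
and $\fS$ has finite measure. For every measurable function $\varphi\geq0$ on $\cX_Y$,
\begin{align}\label{eq:unfold}
\int_{\cX_Y}\varphi\,d\mu\leq\int_{\fS}\ \sum_{s\in\cV(h)}\varphi(\Gamma(s,h))\,dh,
\end{align}
where $\cV(h)=\{s\in\cV_Y^{\an}:\norm{h^{-1}sh}\leq RY\}$.

\begin{lemma}[Cutting off the cusp]\label{lem:cusp}
We have
\begin{align*}
\int_{\fS}|\cV(h)|\,dh\ll Y^n\qquad\text{and}\qquad\int_{h\in\fS,\ \norm h>z}|\cV(h)|\,dh\ll Y^{n-\kappa}.
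\end{align*}
\end{lemma}

\begin{proof}
Let $h=uak_\infty\in\fS$ and $s\in\cV(h)$. The element $a^{-1}ua$ stays in a compact set, so $\norm{a^{-1}sa}\ll Y$. The matrix $s$ is determined by its first $g$ diagonal entries and by one entry $s_{\pm\beta}\in\Z$ for each root $\pm\beta$. The diagonal entries are $O(Y)$, and
\begin{align*}
|s_\beta|\ll Y\beta(a),\qquad|s_{-\beta}|\ll Y/\beta(a).
\end{align*}

As $s$ is anisotropic, it does not preserve the span of the first $i$ basis vectors for any $i\leq g$. Hence $s_{-\beta}\neq0$ for some positive root $\beta$ involving $\alpha_i$, and so $\alpha_i(a)\ll\beta(a)\ll Y$. Thus $\cV(h)$ is empty unless $\alpha_i(a)\ll Y$ for all $i$. In that case, using $\beta(a)\gg1$ for every $\beta$, we obtain
\begin{align*}
|\cV(h)|\prod_\beta\beta(a)^{-1}
\ll Y^g\prod_\beta Y\Big(1+\frac Y{\beta(a)}\Big)
=Y^n\prod_\beta\Big(\frac1Y+\frac1{\beta(a)}\Big)
\ll Y^n\prod_{i=1}^g\alpha_i(a)^{-1}.
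\end{align*}
Integrating over $\alpha_i\geq c_0$ gives the first bound. For the second, note that $\norm h\ll\max_i\alpha_i(a)^g$. So $\norm h>z$ forces $\alpha_i(a)\gg z^{1/g}=Y^\kappa$ for some $i$.
\end{proof}

\subsection{The sieve}
We use the large sieve in $\Z^n$ in the following form (see \cite[Ch.~4]{Kowalski}). Let $\mathcal A$ be a set of integer points in a cube of side $N\geq x^2$, where $x\geq 2$. Suppose that for each prime $\ell<x$ it avoids a proportion $\nu_\ell$ of the residue classes modulo $\ell$. Then
\begin{align}\label{eq:largesieve}
|\mathcal A|\ll\frac{N^n}{\mathcal H},\qquad\mathcal H=\sum_{\substack{e<x\\ e\text{ squarefree}}}\ \prod_{\ell\mid e}\nu_\ell .
\end{align}

\begin{lemma}[Sieving the determinant]\label{lem:sieve}
Let $\norm h\leq z$ and $2\leq x\leq z$. Let $d$ be a product of at most two distinct primes, each at most $z$. The number of $s\in\cV(h)$ such that $d\mid\det s$, and $\ell\nmid\det s$ for all primes $\ell<x$ not dividing $d$, is
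\begin{align*}
\ll\frac{Y^n}{d\log x}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\rho(\ell)$ be the proportion of residue classes in $\cV=\Z^n$ modulo $\ell$ on which $\det s\equiv0$. The polynomial $\det s=\det V$ has degree $2g$ and contains the monomial $V_{11}V_{22}\cdots V_{2g,2g}$ with coefficient $1$. By the Schwartz--Zippel lemma, $\rho(\ell)\leq2g/\ell$. Moreover $\det V$ is linear in $V_{11}$, and for the same reason the coefficient of $V_{11}$ vanishes on a proportion at most $(2g-1)/\ell$ of the classes. Hence
\begin{align*}
\rho(\ell)\geq\frac1\ell\Big(1-\frac{2g-1}\ell\Big)\geq\frac1{\ell+4g}\qquad(\ell\geq4g).
\end{align*}

We apply \eqref{eq:largesieve} with $\nu_\ell=\rho(\ell)$ for $\ell\nmid d$ and $\nu_\ell=0$ for $\ell\mid d$. We claim that $\mathcal H\gg\log x$. As $\mathcal H\geq1$, we may assume that $x$ is large. Consider the squarefree $e$ composed of primes $\ell\nmid d$ with $4g\leq\ell\leq x^{1/4}$, and give $e$ the weight $\prod_{\ell\mid e}(\ell+4g)^{-1}$. By Mertens' estimates, the total weight is $\gg\log x$ and the weighted mean of $\log e$ is at most $\frac14\log x+O(1)$. So at least half of the weight comes from $e<x$, which proves the claim.

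For $s\in\cV(h)$, the matrix $s-\frac12$ lies in the symmetric convex body
\begin{align*}
C=\{A\in\fg:\norm{h^{-1}Ah}\leq(R+1)Y\}.
\end{align*}
Conjugation preserves volume on $\fg$, so $C$ has volume $O(Y^n)$. Since $\norm{h^{-1}}=\norm h\leq z$, the body $C$ contains the ball of radius $Yz^{-2}$ about the origin. Any cube of side $Y^{1/2}$ meeting $C$ is thus contained in $2C$. It follows that $\cV(h)$ is covered by $O(Y^{n/2})$ cubes of side $Y^{1/2}$.

There are $O(d^{n-1})$ residue classes modulo $d$ on which $d\mid\det s$. The points of one such class in one of our cubes are parametrized by the integer points of a cube of side $Y^{1/2}/d\geq x^2$. This parametrization permutes the residue classes modulo any $\ell\nmid d$. By \eqref{eq:largesieve}, the number to be estimated is
\begin{equation*}
\ll Y^{n/2}\cdot d^{n-1}\cdot\frac{(Y^{1/2}/d)^n}{\log x}=\frac{Y^n}{d\log x}.\qedhere
\end{equation*}
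\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Part (a) follows from \eqref{eq:unfold} and Lemma~\ref{lem:cusp}. In the other parts, the elements $h\in\fS$ with $\norm h>z$ contribute $O(Y^{n-\kappa})$ to \eqref{eq:unfold}. This is acceptable in (d) too, since $\theta\gg1/\log Y$. As $\fS$ has finite measure, it suffices to bound the inner sum in \eqref{eq:unfold} uniformly for $\norm h\leq z$.

For (b), let $s\in\cV(h)$ and suppose that $(s,h)$ is $z$-special. The element $c$ in the definition has $\norm c\leq z^3$ and denominator at most $z$. This leaves $O(z^{1+16g^2})$ choices for $c$. Since $c\neq\pm1$, it does not centralize $\fg$, so the matrices $s$ commuting with $c$ lie in a proper affine subspace of $\frac12+\fg$. They satisfy $\norm s\ll Yz^2$, so there are $O((Yz^2)^{n-1})$ of them. The total is
\begin{align*}
\ll Y^{n-1}z^{22g^2}\leq Y^{n-3/4},
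\end{align*}
which proves (b).

For (c) and (d), we sort the nonsingular $s\in\cV(h)$ according to the set $P=P(\det s)$ and apply Lemma~\ref{lem:sieve} with $d=\prod_{p\in P}p$. We take $x=z$ if $|P|\leq1$, and $x=q$ if $P=\{p,q\}$ with $p<q$. The sum of $\psi(\det s)$ over the matrices with a given $P$ is then
\begin{align*}
\ll\frac{Y^n}{\log z},\qquad
\ll\frac{Y^n}{(\log z)^2}\,\frac{\log p}p,\qquad
\ll\frac{Y^n}{(\log z)^2}\,\frac{\log p}{pq}
\end{align*}
for $P=\emptyset$, $P=\{p\}$ and $P=\{p,q\}$ respectively. We have $\sum_{p<q\leq z}1/q\ll1+\log(\log z/\log p)$. Hence the matrices whose determinant has a prime factor at most $y$ contribute
\begin{align*}
\ll\frac{Y^n}{(\log z)^2}\sum_{p\leq y}\frac{\log p}p\Big(1+\log\frac{\log z}{\log p}\Big).
\end{align*}
For $j\geq0$, the primes with $e^{-j-1}\log y<\log p\leq e^{-j}\log y$ contribute
\begin{align*}
\ll e^{-j}\,(1+j+\log(1/\theta))\log y
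\end{align*}
to the last sum. Summing over $j$ gives (d). Taking $y=z$ and adding the term $P=\emptyset$ gives (c).
\end{proof}

\section{The lower bound}\label{sec:lower}

In this section $g\geq2$. We construct a family of polynomials with prime $a_g$ and show that, on average, each of them belongs to $\gg X^{g^2/2}$ knots.

\subsection{A family of CM orders}
The non-leading coefficients of the polynomial $\prod_{j=1}^g\big(w+j(g+1)^{-2}\big)$ form a point of $(0,1)^g$. Fix a closed box $\mathcal U\subseteq(0,1)^g$ with this point in its interior, so small that all the corresponding monic polynomials have distinct negative real roots.

For an odd prime $\ell$ and $r\geq1$, choose a generator $\zeta$ of $\F_{\ell^r}^\times$ and let $F_{\ell,r}\in\F_\ell[w]$ be the minimal polynomial of $\zeta-\frac14$. It has degree $r$. As $\zeta$ is not a square in $\F_{\ell^r}$, the polynomial $F_{\ell,r}(x^2-x)$ is irreducible over $\F_\ell$, and $F_{\ell,r}(0)\neq0$.

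Let $\cF$ be the set of $F(w)=w^g+a_1w^{g-1}+\cdots+a_g\in\Z[w]$ such that $a_g$ is prime, $(a_1/X,\ldots,a_g/X^g)\in\mathcal U$, and
\begin{align*}
F\equiv F_{3,g}\pmod3,\qquad F\equiv(w-2)F_{5,g-1}\pmod5 .
\end{align*}
By the prime number theorem in arithmetic progressions,
\begin{align}\label{eq:family}
|\cF|\asymp\frac{X^{g(g+1)/2}}{\log X}.
\end{align}

Let $F\in\cF$ and $f(x)=F(x^2-x)$. Then $f$ is irreducible, since it is irreducible modulo $3$. Let $\xi$ be a root of $f$ and put
\begin{align*}
\cO=\Z[\xi]\subseteq K=\Q(\xi),\qquad\cO^+=\Z[\xi^2-\xi]\subseteq K^+=\Q(\xi^2-\xi).
\end{align*}
The roots of $F$ are negative, and their absolute values and mutual distances are $\asymp X$. Thus $K^+$ is totally real and $K$ is a CM field with $\bar\xi=1-\xi$. The ring $\cO$ is free over $\cO^+$ with basis $1,\xi$ and relative discriminant $1+4(\xi^2-\xi)$. Hence
\begin{align}\label{eq:disc}
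\frac{|\disc\cO|}{\disc\cO^+}=\disc F\cdot\big|\Nr_{K^+/\Q}\big(1+4(\xi^2-\xi)\big)\big|\asymp X^{g(g-1)+g}=X^{g^2}.
\end{align}
In particular, the discriminant $d_K$ of $K$ satisfies $\log|d_K|\ll\log X$.

The next lemma uses the classical correspondence between ideal classes and Seifert matrices (cf.\ \cite{MillerThesis}).

\begin{lemma}[Knots from ideal classes]\label{lem:ideals}
For $F\in\cF$, at least $|\Pic\cO|/|\Pic\cO^+|$ classes in $\cK_g(X)$ have the Alexander polynomial corresponding to $F$ under \eqref{eq:f}.
\end{lemma}

\begin{proof}
The kernel of the norm map $\Pic\cO\to\Pic\cO^+$ has at least this many elements. Each of them is represented by an invertible ideal $\mathfrak a$ with $\mathfrak a\bar{\mathfrak a}=\lambda\cO$ for some $\lambda\in(K^+)^\times$. Consider the form
\begin{align*}
(x,y)\mapsto\Tr_{K/\Q}\Big(\frac{x\bar y}{\lambda f'(\xi)}\Big)
\end{align*}
on $\mathfrak a$. It is alternating, because $f(1-x)=f(x)$ implies $\overline{f'(\xi)}=-f'(\xi)$. The trace dual of $\cO$ is $f'(\xi)^{-1}\cO$, so the dual of $\mathfrak a$ for this form is $\lambda\bar{\mathfrak a}^{-1}=\mathfrak a$. The adjoint of multiplication by $\xi$ is multiplication by $1-\xi$. In a symplectic basis of $\mathfrak a$, multiplication by $\xi$ is therefore an element $s\in\cV$ with characteristic polynomial $f$. Its Alexander polynomial is irreducible and of height at most $X$.

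Conjugate matrices in $\cV$ come from isomorphic $\cO$-modules, so distinct ideal classes give distinct $\Gamma$-orbits. As $\det s=a_g$ is prime, Lemma~\ref{lem:prime} shows that they give distinct $S$-equivalence classes.
\end{proof}

\subsection{Relative class numbers}
For an order $A$ in a number field, let $r_A(\ell)$ be the number of maximal ideals of $A$ with residue field $\F_\ell$. For the maximal orders we write $r_K(\ell)$ and $r_{K^+}(\ell)$. Let $L(\cdot,\chi)=\zeta_K/\zeta_{K^+}$ be the entire $L$-function of the quadratic character $\chi$ of $K/K^+$.

We need two results of Stark \cite[Lemmas 3 and 8]{Stark}, valid for any number field $K\neq\Q$ of degree $N$. First, $\zeta_K$ has at most one zero $\varrho$ with $1-\operatorname{Re}\varrho$ and $|\operatorname{Im}\varrho|$ both at most $(4\log|d_K|)^{-1}$, and such a zero is real and simple. Second, if a real zero $\varrho$ satisfies $0<1-\varrho\leq(4N!\log|d_K|)^{-1}$, then $\varrho$ is a zero of the zeta function of a quadratic subfield of $K$.

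\begin{lemma}[A short Euler product]\label{lem:L}
For $F\in\cF$ we have
\begin{align*}
\log L(1,\chi)\geq\sum_{\ell\leq X}\frac{r_K(\ell)-r_{K^+}(\ell)}\ell-O(1).
\end{align*}
\end{lemma}

\begin{proof}
We first show that $K$ has no quadratic subfield other than possibly $K^+$. Modulo $5$, the polynomial $f$ is a product of distinct irreducible factors of degrees $1$, $1$ and $2g-2$. These are the residue degrees of the unramified prime $5$ in $K$. If $k\subseteq K$ is quadratic, then $5$ splits in $k$, and the residue degrees above either prime of $k$ add up to $g$. This forces $2g-2\leq g$, so $g=2$. If moreover $k\neq K^+$, then $K$ is biquadratic and the residue degrees would all be equal, which they are not.

It follows that $L(\cdot,\chi)$ has no zero $\varrho$ with $|1-\varrho|\leq c_1/\log X$, for a small constant $c_1>0$. Indeed, such a $\varrho$ is a zero of $\zeta_K$. By Stark's results it is a simple zero of $\zeta_K$ and also a zero of $\zeta_{K^+}$. This contradicts $\zeta_K=\zeta_{K^+}L(\cdot,\chi)$.

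Let $\Lambda$ be the completed $L$-function of $\chi$. Its conductor is $|d_K|/d_{K^+}$, and its gamma factor depends only on $g$. By the Hadamard factorization and the functional equation, for real $\sigma\geq1$,
\begin{align*}
\frac{\Lambda'}\Lambda(\sigma)=\sum_\varrho\frac{\sigma-\operatorname{Re}\varrho}{|\sigma-\varrho|^2},
\end{align*}
where $\varrho$ runs over the zeros of $\Lambda$. Put $\sigma_1=1+1/\log X$ and let $1\leq\sigma\leq\sigma_1$. Then $|\sigma-\varrho|\geq|1-\varrho|\geq c_1/\log X$, so $|\sigma_1-\varrho|\ll|\sigma-\varrho|$. Comparing the sums term by term gives
\begin{align*}
\frac{\Lambda'}\Lambda(\sigma)\ll\frac{\Lambda'}\Lambda(\sigma_1)\ll\log X,
\end{align*}
where the last bound comes from the Euler product. Integrating over $[1,\sigma_1]$ yields $L(1,\chi)\gg L(\sigma_1,\chi)$. Finally,
\begin{align*}
\log L(\sigma_1,\chi)=\sum_\ell\frac{r_K(\ell)-r_{K^+}(\ell)}{\ell^{\sigma_1}}+O(1)=\sum_{\ell\leq X}\frac{r_K(\ell)-r_{K^+}(\ell)}{\ell}+O(1)
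\end{align*}
by Mertens' estimates.
\end{proof}

\begin{lemma}[Class numbers of the orders]\label{lem:pic}
For $F\in\cF$ we have
\begin{align*}
\frac{|\Pic\cO|}{|\Pic\cO^+|}\gg X^{g^2/2}\exp\mathcal E(F),\qquad\text{where}\quad\mathcal E(F)=\sum_{7\leq\ell\leq X}\frac{r_{\cO}(\ell)-r_{\cO^+}(\ell)}\ell .
\end{align*}
\end{lemma}

\begin{proof}
Let $\mathfrak f$ be the conductor of $\cO$ in the maximal order $\cO_K$. By \cite[Ch.~I, (12.12)]{Neukirch},
\begin{align*}
|\Pic\cO|=\frac{h_K}{[\cO_K^\times:\cO^\times]}\cdot\frac{|(\cO_K/\mathfrak f)^\times|}{|(\cO/\mathfrak f)^\times|}.
\end{align*}
The second factor equals $[\cO_K:\cO]$ times
\begin{align*}
\prod_{\mathfrak f\subseteq\mathfrak P\subseteq\cO_K}\Big(1-\frac1{\Nr\mathfrak P}\Big)\prod_{\mathfrak f\subseteq\mathfrak p\subseteq\cO}\Big(1-\frac1{\Nr\mathfrak p}\Big)^{-1}
\asymp\exp\sum_{\ell\leq X}\frac{r_{\cO}(\ell)-r_K(\ell)}\ell ,
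\end{align*}
where the products run over maximal ideals. Here we used that the maximal ideals of $\cO$ and $\cO_K$ not containing $\mathfrak f$ correspond to each other with equal norms, and that only $O(1)$ primes $\ell>X$ divide $\disc\cO$. The same formulas hold for $\cO^+\subseteq K^+$.

Since $K$ is a CM field of bounded degree, we have (see \cite[Ch.~4]{Washington})
\begin{align*}
[\cO_K^\times:\cO_{K^+}^\times]\ll1,\qquad\frac{h_K}{h_{K^+}}\asymp\Big(\frac{|d_K|}{d_{K^+}}\Big)^{1/2}L(1,\chi).
\end{align*}
The first bound gives $[\cO_K^\times:\cO^\times]\leq[\cO_K^\times:(\cO^+)^\times]\ll[\cO_{K^+}^\times:(\cO^+)^\times]$. Altogether,
\begin{align*}
\frac{|\Pic\cO|}{|\Pic\cO^+|}\gg\Big(\frac{|\disc\cO|}{\disc\cO^+}\Big)^{1/2}L(1,\chi)\,
\exp\sum_{\ell\leq X}\frac{r_{\cO}(\ell)-r_K(\ell)-r_{\cO^+}(\ell)+r_{K^+}(\ell)}\ell .
\end{align*}
The lemma now follows from \eqref{eq:disc} and Lemma~\ref{lem:L}.
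\end{proof}

\subsection{Averaging over the family}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:typical}]
The upper bound in Theorem~\ref{thm:main} is contained in Proposition~\ref{prop:upper}. For $g=1$, Miller and Xiao \cite{MillerXiao} proved that the number of classes with Alexander polynomial $pt^2+(1-2p)t+p$, for primes $p\leq X$, is asymptotic to a positive constant times $X^{3/2}/\log X$. These polynomials are irreducible.

Let $g\geq2$. The numbers $r_{\cO}(\ell)$ and $r_{\cO^+}(\ell)$ count the distinct roots of $f$ and $F$ in $\F_\ell$. For odd $\ell$ we therefore have
\begin{align*}
r_{\cO}(\ell)-r_{\cO^+}(\ell)=\sum_{w\in\F_\ell,\ F(w)=0}\Big(\frac{1+4w}\ell\Big).
\end{align*}
Fix $a_2,\ldots,a_g$. The coefficient $a_1$ then runs over $\asymp X$ consecutive terms of a progression of difference $15$. Let $7\leq\ell\leq X$. Since $a_g$ is a prime larger than $X$, the value $w=0$ is never a root of $F$ modulo $\ell$. Each $w\neq0$ is a root for a proportion $1/\ell+O(1/X)$ of the values of $a_1$. As $\sum_{w\neq0}\big(\frac{1+4w}\ell\big)=-1$, the mean of $r_{\cO}(\ell)-r_{\cO^+}(\ell)$ is $-1/\ell+O(\ell/X)$.

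It follows that the mean of $\mathcal E(F)$ over $\cF$ is $O(1)$. By convexity, $\sum_{F\in\cF}\exp\mathcal E(F)\gg|\cF|$. Lemmas~\ref{lem:ideals} and \ref{lem:pic}, together with \eqref{eq:family}, now produce
\begin{align*}
\gg X^{g^2/2}\,|\cF|\gg\frac{X^{g^2+g/2}}{\log X}
\end{align*}
classes in $\cK_g(X)$ whose Alexander polynomial is irreducible with prime leading coefficient. This proves Theorem~\ref{thm:main}. Dividing the bounds (i) and (ii) of Proposition~\ref{prop:upper} by this lower bound gives Theorem~\ref{thm:typical}.
\end{proof}

\section{Further comments on the asymptotic formula}\label{sec:comments}

By Theorem~\ref{thm:typical} and \cite{MillerXiao}, Conjecture~\ref{conj} is equivalent to the following assertion: for each fixed $\varepsilon>0$, the composite $m\in[1,X]$ without prime factors below $X^\varepsilon$ contribute $o(X^{3/2}/\log X)$ classes. Our argument gives only $O(X^{3/2}/\log X)$ for these $m$. It follows the moves $\tau_p^k$ as long as $p^k$ is at most a small power of $X$, and so gains a bounded factor when $p\geq X^\varepsilon$.

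In genus one, the move at $p$ is multiplication by the class of $\mathfrak p^2$, where $\mathfrak p$ is a prime above $p$ in the order of discriminant $1-4m$ (see \cite{Miller}). To obtain the constant, one would need this class to have large order for most of the $m$ above, even when $m=pq$ with $p$ and $q$ both near $X^{1/2}$. We do not know how to prove this.

\appendix

\section{Matrices with an invariant isotropic subspace}\label{sec:appendix}

Here we prove Proposition~\ref{prop:isotropic}. We use only Lemmas~\ref{lem:real}, \ref{lem:orbit} and \ref{lem:cusp}, none of which depends on that proposition. Together with \eqref{eq:unfold}, they show that $\cV_Y^{\an}$ consists of $O(Y^n)$ orbits of $\Gamma$. We need the same statement for the linear group.

\begin{lemma}\label{lem:linear}
Let $1\leq r\leq g$. The matrices in $\Mat_r(\Z)$ with irreducible characteristic polynomial and with all eigenvalues of modulus at most $3Y$ form $O(Y^{r^2})$ conjugacy classes under $\SL_r(\Z)$.
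\end{lemma}

\begin{proof}
The case $r=1$ is trivial. For $r\geq2$ we replace $G$, $\Gamma$ and $\cV$ by $\SL_r(\R)$, $\SL_r(\Z)$ and $\Mat_r(\Z)$. The Lie algebra $\Mat_r(\R)$ has finitely many conjugacy classes of Cartan subalgebras, and our matrices have distinct eigenvalues. So the proofs of Lemmas~\ref{lem:real} and \ref{lem:orbit} apply, and each conjugacy class occupies volume $\gg1$.

An irreducible matrix preserves no proper non-zero rational subspace. As in the proof of Lemma~\ref{lem:cusp}, this forces $\alpha(a)\ll Y$ for every simple root $\alpha$. There are now $r$ diagonal entries and $r(r-1)/2$ positive roots, so the integrand in that proof is
\begin{align*}
\ll Y^{r^2}\prod_\beta\Big(\frac1Y+\frac1{\beta(a)}\Big)\ll Y^{r^2}\prod_\alpha\alpha(a)^{-1}.
\end{align*}
Its integral over the Siegel set is $O(Y^{r^2})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:isotropic}]
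We argue by induction on $g$. For $0\leq g'<g$, we may thus assume that the set $\cV_Y$ in genus $g'$ consists of $O(Y^{2g'^2+g'})$ orbits in all; for $g'=0$ this is trivial.

Let $s\in\cV_Y\setminus\cV_Y^{\an}$. Choose a minimal non-zero invariant totally isotropic rational subspace, and let $r$ be its dimension. The group $\Gamma$ acts transitively on the totally isotropic rational subspaces of dimension $r$, so we may assume that it is spanned by the first $r$ basis vectors. Then $s$ is block upper triangular, with diagonal blocks of sizes $r$, $2g'$ and $r$, where $g'=g-r$. Write
\begin{align*}
s=s_0+u_1+u_2,
\end{align*}
where $s_0$ is the block diagonal part and $u_i\in\fu_i(\Z)$. Here $\fu_i\subseteq\fg$ consists of the matrices supported on the $i$-th block superdiagonal, and $\fu_i(\Z)$ is its lattice of integer matrices. With $\fu=\fu_1\oplus\fu_2$ we have
\begin{align*}
n=r^2+(2g'^2+g')+2\dim\fu .
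\end{align*}

The first block of $s_0$ has irreducible characteristic polynomial, by minimality, and it determines the third block. The second block lies in the set $\cV_Y$ for genus $g'$. By Lemma~\ref{lem:linear} and the induction hypothesis, conjugation by $\SL_r(\Z)\times\Sp_{2g'}(\Z)\subseteq\Gamma$ reduces us to $O(Y^{r^2+2g'^2+g'})$ choices of $s_0$.

Fix $s_0$. The eigenvalues of $\ad s_0$ on $\fu_i$ are differences of eigenvalues belonging to different diagonal blocks. They are non-zero and $O(Y)$. Hence $[2\fu_i(\Z),s_0]$ has index $O(Y^{\dim\fu_i})$ in $\fu_i(\Z)$.

For $x\in2\fu_1(\Z)$ we have $\exp x\in\Gamma$. Conjugation by this element fixes $s_0$ and replaces $u_1$ by $u_1+[x,s_0]$. So we may take $u_1$ in a fixed set of $O(Y^{\dim\fu_1})$ representatives. After that, conjugation by $\exp x$ with $x\in2\fu_2(\Z)$ fixes $s_0$ and $u_1$ and replaces $u_2$ by $u_2+[x,s_0]$. This leaves $O(Y^{\dim\fu_2})$ choices for $u_2$. The number of orbits is therefore
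\begin{align*}
\ll Y^{r^2+2g'^2+g'+\dim\fu}=Y^{n-\dim\fu}\leq Y^{n-1}.
\end{align*}
Summing over $r$ completes the induction.
\end{proof}

\end{document}
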